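\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\title{A short proof of the Bernshteyn--Kostochka--Zhu theorem\\ on DP-colorings of graphs with high chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{corl}[theo]{Corollary}
\newtheorem{claim}{Claim}[theo]
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{remk}[theo]{Remark}

\newcommand{\0}{\varnothing}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\sur}{\operatorname{sur}}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a graph with $n$ vertices, $m$ edges, and chromatic number $k$. Bernshteyn, Kostochka, and Zhu showed that adding at most $3m$ universal vertices to $G$ makes its DP-chromatic number equal to its chromatic number, and that at most $3m-\frac32(k-1)n$ are needed if the minimum degree is at least $k-1$. We give a short proof of both bounds. It is a greedy procedure that treats the color classes of $G$ one at a time. The constant $3/2$ comes from averaging its cost over two opposite orderings of the classes.
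\end{abstract}

\section{Introduction}

Graphs in this note are finite and simple, and $\N=\set{0,1,2,\ldots}$. We write $V(G)$, $\delta(G)$, and $\chi(G)$ for the vertex set, the minimum degree, and the chromatic number of a graph $G$, and $\deg_G(v)$ for the degree of a vertex $v$. If $A$ is a finite set disjoint from $V(G)$, then $\J(G,A)$ is the \emph{join} of $G$ with the complete graph on $A$. When only $s=|A|$ matters, we write $\J(G,s)$. Note that $\chi(\J(G,s))=\chi(G)+s$.

\subsection{Joins and list coloring}

In \emph{list coloring}, which goes back to Vizing~\cite{Vizing} and to Erd\H{o}s, Rubin, and Taylor~\cite{ERT}, each vertex must receive a color from its own list. The least list size that always permits a proper coloring is the \emph{list chromatic number} $\chi_\ell(G)$. It can be far larger than $\chi(G)$, but Ohba~\cite{Ohba} proved that the two parameters agree on $\J(G,s)$ once $s$ is large enough. He also conjectured the following sharp statement.

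\begin{theo}[Noel--Reed--Wu~\cite{NRW}]\label{theo:NRW}
If $|V(G)|\leq 2\chi(G)+1$, then $\chi_\ell(G)=\chi(G)$.
\end{theo}

Thus, for list coloring, it is enough to take $s$ linear in $|V(G)|$. Analogs of Ohba's result on joins were proved by Kozik, Micek, and Zhu~\cite{KMZ} for on-line list coloring and by Sikora~\cite{Sikora} for the Alon--Tarsi number.

\subsection{DP-colorings and the result of this note}

Dvo\v{r}\'ak and Postle~\cite{DP} generalized list coloring by letting each edge decide which colors of its endpoints are in conflict. We follow the terminology of~\cite{BKZ}.

\begin{defn}
A \emph{cover} $(L,H)$ of a graph $G$ consists of a graph $H$, whose vertices we call \emph{colors}, and a partition of $V(H)$ into cliques $L(u)$, $u\in V(G)$, called \emph{lists}. For distinct $u$ and $v$, the edges of $H$ between $L(u)$ and $L(v)$ must form a matching, and this matching must be empty unless $uv$ is an edge of $G$. An \emph{$(L,H)$-coloring} of $G$ is an independent set in $H$ that meets every list.
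\end{defn}

The \emph{DP-chromatic number} $\chi_{DP}(G)$ is the least $q\in\N$ such that $G$ has an $(L,H)$-coloring whenever all the lists of the cover $(L,H)$ have size at least $q$. We always have $\chi_{DP}(G)\geq\chi_\ell(G)\geq\chi(G)$. Put
\[
Z_{DP}(G)\coloneqq\min\set{s\in\N \,:\, \chi_{DP}(\J(G,s))=\chi(G)+s}.
\]
Our purpose is to give a simpler proof of the main result of~\cite{BKZ}.

\begin{theo}[Bernshteyn--Kostochka--Zhu~\cite{BKZ}]\label{theo:main}
Every graph $G$ with $n$ vertices, $m$ edges, and $\chi(G)=k$ satisfies $Z_{DP}(G)\leq 3m$. If in addition $\delta(G)\geq k-1$, then
\[
Z_{DP}(G)\leq 3m-\frac32(k-1)n.
\]
\end{theo}

As in~\cite{BKZ}, one obtains a counterpart of Theorem~\ref{theo:NRW}, which we state with an explicit constant.

\begin{corl}\label{corl:high}
If $G$ has $n$ vertices and $\chi(G)\geq n-\sqrt{n/3}$, then $\chi_{DP}(G)=\chi(G)$.
\end{corl}

A separate construction in~\cite{BKZ} gives $n$-vertex graphs with $Z_{DP}(G)\geq n^2/4-O(n)$, and shows that $\sqrt n$ is the correct order of magnitude in Corollary~\ref{corl:high}. Zhang and Dong~\cite{ZD} improved the first bound of Theorem~\ref{theo:main} to $\lceil 4(k+1)m/(2k+1)\rceil$ by a longer version of the original argument. We do not reprove either of these results.

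The proof in~\cite{BKZ} studies a counterexample that is minimal with respect to three parameters. Its main task is to find, by playing two color classes of $G$ against each other, a five-term walk in the cover that lets three universal vertices save two colors for $G$. The proof in~\cite{ZD} finds longer alternating paths of the same kind.

Our proof needs no such configuration and uses no result of these papers. It does borrow their elementary steps: postponing a vertex with a long list and Moves~\ref{move:one} and~\ref{move:class} below come from~\cite{BKZ}, and Move~\ref{move:two} is the three-term version of the walk, which also appears in~\cite{ZD}. The new ingredient is the accounting, which shows that these steps alone suffice. Saving a color costs one or two universal vertices, and reversing the order of the color classes exchanges the two prices.

Section~\ref{sec:main} contains the proof of Theorem~\ref{theo:main}, followed by the derivation of Corollary~\ref{corl:high}.

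\section{Proof of Theorem~\ref{theo:main}}\label{sec:main}

Both bounds are special cases of the following statement.

\begin{theo}\label{theo:tech}
Let $G$ be a $k$-colorable graph and let
\[
\sigma\coloneqq\sum_{v\in V(G)}\max\set{\deg_G(v)-k+1,\,0}.
\]
If $|A|\geq\lfloor 3\sigma/2\rfloor$ and $(L,H)$ is a cover of $\J(G,A)$ in which every list has size at least $|A|+k$, then $\J(G,A)$ has an $(L,H)$-coloring.
\end{theo}

\begin{proof}
Given a proper coloring $f\colon V(G)\to\set{1,\ldots,k}$, let $d^-(v)$ and $d^+(v)$ be the numbers of neighbors $w$ of $v$ in $G$ with $f(w)<f(v)$ and with $f(w)>f(v)$, respectively. The set
\[
P\coloneqq\set{(v,t)\in V(G)\times\Z \,:\, k-d^+(v)\leq t\leq d^-(v)}
\]
has exactly $\sigma$ elements. Give a pair $(v,t)\in P$ the \emph{price} $1$ if $t<f(v)$, and the price $2$ if $t\geq f(v)$.

\begin{claim}\label{claim:reverse}
We can choose $f$ so that the total price of $P$ is at most $|A|$.
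\end{claim}
\begin{proof}
Replacing $f$ by $k+1-f$ interchanges $d^-$ and $d^+$, so $(v,t)\mapsto(v,k-t)$ is a bijection from the old set $P$ to the new one. It exchanges the prices $1$ and $2$, since $k-t\geq k+1-f(v)$ if and only if $t<f(v)$. Hence the two total prices add up to $3\sigma$, and one of them is at most $\lfloor3\sigma/2\rfloor$.
\end{proof}

Fix such an $f$ and put $V_i\coloneqq f^{-1}(i)$. We build an independent set $I$ in $H$, starting from $I=\0$. A vertex is \emph{colored} once $I$ meets its list. A color in the list of an uncolored vertex is \emph{available} if it has no neighbor in $I$. An \emph{$A$-color} is an available color in the list of a vertex of $A$. The \emph{surplus} of an uncolored vertex $u$ of $\J(G,A)$ is
\[
\sur(u)\coloneqq(\text{number of available colors in }L(u))-(\text{number of uncolored vertices in }A).
\]
Initially every surplus is at least $k$. Coloring a vertex of $A$ lowers no surplus. Coloring a vertex of $G$ affects only the surpluses of its neighbors, and lowers each of them by at most $1$.

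We proceed in rounds $i=k,k-1,\ldots,1$. In round $i$ we color only vertices of $A\cup V_i$, and we ensure that at its start
\begin{equation}\label{eq:inv}
\sur(a)\geq i\quad\text{for every uncolored }a\in A.
\end{equation}
This is true for $i=k$. During round $i$, let $U$ be the current set of vertices $v\in V_i$ with $\sur(v)\leq d^-(v)$. The round ends if $U=\0$. As long as $U\neq\0$, we make the first of the following moves that applies.
\begin{enumerate}[label=(\alph*)]
\item\label{move:one} If, for some $v\in U$, an $A$-color has no available neighbor in $L(v)$, add that $A$-color to $I$.
\item\label{move:two} If, for some $v\in U$, two distinct nonadjacent $A$-colors have a common available neighbor in $L(v)$, add those two $A$-colors to $I$.
\item\label{move:class} Otherwise, pick an $A$-color $x$, add to $I$ its available neighbor $y_v\in L(v)$ for every $v\in U$, and end the round.
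\end{enumerate}
Moves~\ref{move:one} and~\ref{move:two} color one and two vertices of $A$, respectively, so they occur only finitely often and preserve~\eqref{eq:inv}. Each of them raises $\sur(v)$ by $1$, since $L(v)$ loses no available color in~\ref{move:one} and just one in~\ref{move:two}.

\begin{claim}\label{claim:budget}
Whenever $U\neq\0$, some vertex of $A$ is uncolored.
\end{claim}
\begin{proof}
If $v\in U$, then $(v,\sur(v))\in P$. Indeed, $\sur(v)\leq d^-(v)$ by the definition of $U$, and $\sur(v)\geq k-d^+(v)$ because the colored neighbors of $v$ in $G$ lie in $V_{i+1}\cup\cdots\cup V_k$.

When Move~\ref{move:one} or~\ref{move:two} is made for $v$ and raises its surplus from $t$ to $t+1$, charge the newly colored vertices of $A$ to the pair $(v,t)$. The surplus of $v$ does not decrease during its round, so each pair is charged by at most one move. Move~\ref{move:two} is made only when~\ref{move:one} does not apply. In that case, for any uncolored $a\in A$, the matching between $L(a)$ and $L(v)$ injects the available colors of $a$ into those of $v$. Then $t\geq\sur(a)\geq i=f(v)$, so $(v,t)$ has price $2$. Thus no pair is charged more than its price.

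If now $v\in U$, then the pair $(v,\sur(v))$ has not been charged yet. By Claim~\ref{claim:reverse}, fewer than $|A|$ vertices of $A$ are colored.
\end{proof}

\begin{claim}\label{claim:class}
Move~\ref{move:class} can be carried out, and it lowers each surplus in $A$ by at most $1$.
\end{claim}
\begin{proof}
An $A$-color $x$ exists by Claim~\ref{claim:budget} and~\eqref{eq:inv}. The colors $y_v$ exist because~\ref{move:one} does not apply, and they are pairwise nonadjacent because $U\subseteq V_i$ is independent in $G$. Let $z$ be an $A$-color adjacent to some $y_v$. If $z$ lies in the same list as $x$, then $z=x$, since $y_v$ has only one neighbor in that list. If $z$ lies in another list, then, as~\ref{move:two} does not apply, $z$ is the unique neighbor of $x$ in that list. So each uncolored vertex of $A$ loses at most one available color.
\end{proof}

Hence round $i$ can be completed, and afterwards~\eqref{eq:inv} holds with $i-1$ in place of $i$. Moreover, every vertex $v\in V_i$ that it leaves uncolored has $\sur(v)>d^-(v)$ at the end of the round.

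After round $1$, all surpluses in $A$ are nonnegative, so we can color the rest of $A$ greedily. We then color the remaining vertices of $G$ in nondecreasing order of $f$. Between the end of round $f(v)$ and the turn of such a vertex $v$, its surplus is lowered only by its $d^-(v)$ neighbors with smaller values of $f$. Therefore $\sur(v)>0$ when its turn comes, and $v$ has an available color.
\end{proof}

To deduce Theorem~\ref{theo:main}, take $k=\chi(G)$. Theorem~\ref{theo:tech} gives $Z_{DP}(G)\leq\lfloor3\sigma/2\rfloor$. We always have $\sigma\leq\sum_{v}\deg_G(v)=2m$, and if $\delta(G)\geq k-1$, then $\sigma=2m-(k-1)n$. These yield the two stated bounds.

\begin{remk}
The reversal is needed only for the second bound. For any $f$ and $v$, the set $P$ has at most $d^-(v)$ pairs $(v,t)$ with $t\geq1$ and at most $d^+(v)$ pairs with $t\leq0$, and the latter have price~$1$. So the total price is at most $\sum_v(2d^-(v)+d^+(v))=3m$: each edge costs $2$ at one end and $1$ at the other.
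\end{remk}

\begin{proof}[Proof of Corollary~\ref{corl:high}]
Let $r\coloneqq\chi(G)$ and $t\coloneqq n-r$, so that $n\geq3t^2$. Adding edges cannot decrease $\chi_{DP}$, so we may assume that $G$ is complete $r$-partite. Let $k$ be the number of parts with at least two vertices, and let $G'$ be the subgraph they induce. Then $G'$ has $t+k$ vertices, $k\leq t$, and $G=\J(G',A)$ with $|A|=r-k\geq n-2t$. Every vertex $v$ of $G'$ satisfies $\deg_{G'}(v)-k+1\leq t-1$. Hence, with $\sigma$ computed for $G'$,
\[
\frac{3\sigma}{2}\leq\frac32\cdot2t(t-1)\leq n-3t\leq|A|.
\]
By Theorem~\ref{theo:tech}, $\chi_{DP}(G)\leq|A|+k=r$.
\end{proof}

\end{document}
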